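# Tree-level and one-loop correlations beyond the strong field approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the connected correlation function of $n$ local observables in a quantum field theory with strong fields. In the strong field approximation, its tree-level value is known to be a sum over labeled trees, built from derivatives of the classical solution with respect to its initial condition. We show that the same trees give the complete tree-level result once their links are oriented, for arbitrary space-time points and operator ordering. The one-loop correction needs no further input, while at two loops the classical solution at the measurement points is no longer sufficient. At equal times, we also prove that the tree-level generating functional converges, and we bound the terms missed by the strong field approximation. The bound holds for every $n$, with constants that do not involve the cutoff or the volume, and its dependence on time and occupation number is optimal.

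## 1 Introduction

In heavy ion collisions and in cosmology, the state of a quantum field is given at an initial time, and one asks how later measurements are correlated. The object of interest is the connected expectation value

$$
\mathcal C_{\{1\cdots n\}}\equiv\big\langle \mathcal O_1(\phi(x_1))\cdots\mathcal O_n(\phi(x_n))\big\rangle_{\rm c},\tag{1}
$$

usually computed in the in-in formalism [1,2]. We work with one real scalar field,

$$
\mathcal L=\frac1{g^2}\Big[\tfrac12\partial_\mu\phi\,\partial^\mu\phi-\tfrac12m^2\phi^2-V(\phi)+J\phi\Big],\tag{2}
$$

where $V$ and the $\mathcal O_j$ are polynomials. Our field is $g$ times the canonical one. The *strong field regime* is therefore the regime where $\phi$ and $J$ are of order one, and $g^2$ plays the role of $\hbar$. The $L$-loop contribution to (1) is of order $g^{2(n-1+L)}$ and contains all orders in $J$.

At leading order, 1-point functions are given by the retarded classical solution $\Phi$ [3]. Their one-loop correction and the tree-level 2-point function follow from derivatives of $\Phi$ with respect to its initial condition [4,5]. For general $n$, Weinberg reduced the equal-time tree level to a nonlinear problem with boundary conditions at both the initial and the final time [6].

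Gelis [7] solved this problem in the *strong field approximation* (SFA), which keeps only the vertices linear in the difference between the fields of the two in-in branches. For space-like separations, he obtained a sum over labeled trees whose links are symmetric pairs of derivatives with respect to the initial condition. He computed the missing term for $n=3$, an integral over a vertex in the bulk, and estimated that instabilities make it subleading. He also stated that such terms cannot be written as derivatives with respect to the initial field. Analogous differences between classical and quantum evolution were recently computed for inflationary 2- and 3-point functions [8].

We show that all these terms can in fact be written in this way. The complete tree-level result is

$$
\mathcal C^{\rm tree}_{\{1\cdots n\}}=g^{2(n-1)}\sum_{\substack{\text{trees }\mathcal T\text{ on}\\ \{1,\dots,n\}}}\ \prod_{\substack{(jl)\in\mathcal T\\ j<l}}\Big(\sigma_{jl}+\frac i2\,\omega_{jl}\Big)\ \prod_{j=1}^n\mathcal O_j(\Phi(x_j)).\tag{3}
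$$

Here $\sigma_{jl}$ is the link of [7], and $\omega_{jl}$ is the Poisson bracket between the nodes $j$ and $l$. The formula holds for any Gaussian initial state, and the separations need not be space-like. We obtain a similar formula at one loop and show that none exists at two loops.

Equation (3) also lets us control the SFA. At equal times, the tree level splits into terms $\mathcal C^{[q]}$ with $2q$ Poisson links, and $\mathcal C^{[0]}$ is the SFA. Suppose that perturbations grow at most at the rate $\mu$ during a time $T$, and that the occupation numbers are at most $\nu-1$. For smeared observables we prove

$$
\big|\mathcal C^{[q]}_{\{1\cdots n\}}\big|\lesssim\big(n\,g^2\nu\,e^{2\mu T}\big)^{n-1}\,\varepsilon^{\,q},\qquad\varepsilon\equiv\nu^{-2}e^{-\mu T},\tag{4}
$$

up to a constant to the power $n$. These powers of $\nu$ and $e^{\mu T}$ are attained for every $n$ and $q$.

The two ingredients of (3) are known. The Weyl symbol of a Heisenberg operator is classical up to order $\hbar^2$ [9,10], a fact that underlies the classical statistical approximation and its corrections [11,12]. A connected product of $n$ operators requires at least $n-1$ contractions, as shown by Dütsch and Fredenhagen for Wick polynomials of free fields [13]. We combine the two for fully evolved observables. Related results are Caron-Huot's expression of one-loop response functions in terms of trees [14], the familiar power counting in the occupation number [15], and the long-time estimates of Bouzouina and Robert for one observable in finite dimension [16]. To our knowledge, the bound (4) and its optimality are new.

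Section 2 describes observables as functions of the initial fields. Section 3 derives (3) and its loop corrections. Section 4 resums the trees into a generating functional, which section 5 uses to prove (4). Section 6 treats two loops, and section 7 concludes. The appendix verifies our assumption on the growth rate for parametric resonance.

## 2 Observables as functions of the initial fields

### 2.1 Initial state

Until section 5, space is a finite periodic lattice, for which we use continuum notation. The initial time is $0$. We collect the initial field and its momentum $\Pi=\dot\phi$ into a vector $\xi=(\phi,\Pi)$ with components $\xi^a$. The commutation relations and the Gaussian initial state are specified by

$$
[\hat\xi^a,\hat\xi^b]=ig^2\omega^{ab},\qquad\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\big\langle e^{k\cdot\hat\xi}\big\rangle=e^{k\cdot\xi_0+\frac12g^2\,k\cdot Sk}.\tag{5}
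$$

The mean $\xi_0$ and the symmetric matrix $S$ are independent of $g$. For the vacuum, coherent states and mixed states with an even occupation number $f_{\mathbf k}$, one has in Fourier space

$$
S=\big(\tfrac12+f_{\mathbf k}\big)\begin{pmatrix}E_{\mathbf k}^{-1}&0\\0&E_{\mathbf k}\end{pmatrix},\qquad E_{\mathbf k}=\sqrt{\mathbf k^2+m^2}.\tag{6}
$$

By the loop expansion we mean, as usual, the formal expansion in $g$ about the classical solution. Since $\hat\xi-\xi_0$ is of order $g$, each order involves only polynomials in $\hat\xi-\xi_0$.

### 2.2 Nodes and links

Let $\Phi(x;\xi)$ be the solution of $(\Box+m^2)\Phi+V'(\Phi)=J$ with initial condition $\xi$, and let $\bar\Phi\equiv\Phi(\cdot\,;\xi_0)$. The *nodes* are the functions

$$
A_j(\xi)\equiv\mathcal O_j(\Phi(x_j;\xi)).
$$

Let $\partial_a^{(j)}$ be the derivative with respect to $\xi^a$ acting on the node $j$ only. The *links* are

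$$
\sigma_{jl}=S^{ab}\partial^{(j)}_a\partial^{(l)}_b,\qquad\omega_{jl}=\omega^{ab}\partial^{(j)}_a\partial^{(l)}_b,\qquad\Delta_{jl}=\sigma_{jl}+\frac i2\omega_{jl}\quad(j<l).\tag{7}
$$

We always set $\xi=\xi_0$ after differentiating.

To compare with [7], let $\mathbb T_{\pm\mathbf k}$ be the derivative along the initial data of the wave $e^{\mp ik\cdot x}$. For $f_{\mathbf k}=0$,

$$
\Delta_{jl}=\int\frac{d^3\mathbf k}{(2\pi)^32E_{\mathbf k}}\ \mathbb T^{(j)}_{+\mathbf k}\,\mathbb T^{(l)}_{-\mathbf k}.\tag{8}
$$

The product $\otimes$ of [7] is the symmetric part $\sigma_{jl}$ of this operator.

### 2.3 Quantum evolution of an observable

The Weyl symbol is the linear map that sends $e^{k\cdot\hat\xi}$ to $e^{k\cdot\xi}$. Let $U$ be the evolution operator and $\mathcal A_j(t)$ the symbol of $U^\dagger(t_j,t)\,\mathcal O_j(\hat\phi(\mathbf x_j))\,U(t_j,t)$, where $t_j=x_j^0$. In terms of symbols, the Heisenberg equation is Moyal's equation [9],

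$$
-\partial_t\mathcal A_j=\{\mathcal A_j,H\}+\sum_{q\ge1}\frac{(-1)^{q+1}g^{4q}}{4^q(2q+1)!}\int d^3\mathbf y\ V^{(2q+1)}(\phi(\mathbf y))\,\frac{\delta^{2q+1}\mathcal A_j}{\delta\Pi(\mathbf y)^{2q+1}}.\tag{9}
$$

Here $H$ is the classical Hamiltonian, and $\mathcal A_j(t_j)=\mathcal O_j(\phi(\mathbf x_j))$.

The first term transports $\mathcal A_j$ along classical trajectories. Treating the others as sources and integrating along these trajectories gives a series in $g^4$. At $t=0$,

$$
\mathcal A_j=A_j+g^4A_j^{(1)}+O(g^8),\qquad A_j^{(1)}=\frac1{24}\int_{0<y^0<t_j}\!\!d^4y\ V'''(\Phi(y))\,\frac{\delta^3A_j}{\delta\Pi(y)^3},\tag{10}
$$

where the derivatives are taken with respect to the momentum at the intermediate time $y^0$. The important point is that there is no term of order $g^2$.

## 3 Expansion in connected graphs

### 3.1 Expression to all orders

The Baker–Campbell–Hausdorff formula and (5) give

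$$
\big\langle e^{k_1\cdot\hat\xi}\cdots e^{k_n\cdot\hat\xi}\big\rangle=\exp\Big\{\sum_j\big(k_j\cdot\xi_0+\tfrac{g^2}2k_j\cdot Sk_j\big)+g^2\sum_{j<l}k_j\cdot\big(S+\tfrac i2\omega\big)k_l\Big\}.
$$

On the symbol $e^{k_j\cdot\xi}$, multiplication by $k_j$ is the derivative $\partial^{(j)}$. Differentiating with respect to the $k_j$ extends the resulting identity to polynomial symbols, and hence to each order of the loop expansion:

$$
\big\langle\mathcal O_1(\phi(x_1))\cdots\mathcal O_n(\phi(x_n))\big\rangle=\prod_{j<l}e^{g^2\Delta_{jl}}\ \prod_je^{g^2\sigma_{jj}/2}\,\mathcal A_j.\tag{11}
$$

Following Mayer's method, write each $e^{g^2\Delta_{jl}}$ as $1+(e^{g^2\Delta_{jl}}-1)$ and expand the product. This gives one term for each simple graph on $\{1,\dots,n\}$, and each term factorizes over the connected components of its graph.

Grouping the graphs by their components writes (11) as a sum over partitions of $\{1,\dots,n\}$, with the order of the operators preserved inside each block. This is the relation between moments and connected functions, and it determines the latter uniquely. Therefore

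$$
\mathcal C_{\{1\cdots n\}}=\sum_{\mathcal G\ \text{connected}}\ \prod_{(jl)\in\mathcal G}\big(e^{g^2\Delta_{jl}}-1\big)\ \prod_je^{g^2\sigma_{jj}/2}\,\mathcal A_j.\tag{12}
$$

### 3.2 Tree level and one loop

A connected graph on $n$ nodes has at least $n-1$ links, with equality exactly for trees. Each link costs at least $g^2$. The term of order $g^{2(n-1)}$ in (12) is thus the sum over trees, with one factor $\Delta_{jl}$ per link and $\mathcal A_j$ replaced by $A_j$. This proves (3).

By (10), the replacement $\mathcal A_j\to A_j$ remains exact at the next order. The extra factor $g^2$ comes from a self-contraction, a doubled link, or a graph with exactly one cycle:

$$
\mathcal C^{\text{1-loop}}_{\{1\cdots n\}}=g^{2n}\Bigg[\frac12\sum_{\text{trees }\mathcal T}\Big(\sum_j\sigma_{jj}+\!\sum_{(jl)\in\mathcal T}\!\Delta_{jl}\Big)\!\prod_{(jl)\in\mathcal T}\!\Delta_{jl}\ +\!\!\sum_{\substack{\mathcal G\text{ connected}\\ \text{with }n\text{ links}}}\ \prod_{(jl)\in\mathcal G}\!\Delta_{jl}\Bigg]\prod_jA_j.\tag{13}
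$$

For $n=1$ this is $\frac12g^2\sigma_{11}A_1$, the result of [4]. For every $n$, (3) and (13) involve only the derivatives at $\xi_0$ of the classical observables $A_j$.

Equation (13) refers to the regularized theory. Counterterms of order $g^2$ in $V$, $J$ or $\mathcal O_j$ contribute through the first-order variation of (3).

### 3.3 Two examples

Let $G(x,y)$ be the real retarded Green's function on the background, defined by $[\Box+m^2+V''(\bar\Phi)]\,G=\delta$.

First take $V=\phi^4/4!$, $J=0$, $\xi_0=0$ and $\mathcal O_j=\phi$, with four points at equal times. Since $\Phi$ is odd in $\xi$, only the four star-shaped trees contribute. Let $g^2w_j$ be the free correlator $\langle\phi(x_j)\phi(y)\rangle$, so that $G(x_j,y)=i(w_j-\bar w_j)$ for $y^0<t_j$. The sum over the center $j$ of the star telescopes:

$$
\mathcal C^{\rm tree}_{\{1234\}}=-ig^6\!\int\! d^4y\sum_{j=1}^4\Big(\prod_{l<j}w_l\Big)(w_j-\bar w_j)\Big(\prod_{l>j}\bar w_l\Big)=-ig^6\!\int\! d^4y\,\Big(\prod_lw_l-\prod_l\bar w_l\Big).\tag{14}
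$$

These are the two in-in diagrams, one for each branch of the contour.

Next take three points at time $T$, on any background. Then $\{A_j,A_l\}=0$ for all $\xi$. By Leibniz's rule, the terms of (3) with one Poisson link combine into derivatives of these brackets, so they vanish. With $X_j\equiv\omega\,\partial A_j$ and $A_j''$ the Hessian, the terms with two Poisson links are

$$
-\frac{g^4}4\Big[A_1''(X_2,X_3)-A_2''(X_1,X_3)+A_3''(X_1,X_2)\Big].\tag{15}
$$

Differentiating $\{A_1,A_2\}=0$ along $X_3$ shows that the first two Hessians are equal. By symmetry, so is the third.

Classical evolution is a canonical map. Hence $X_j$ is the initial condition of the linear perturbation whose final data are $(0,-\mathcal O_j'\,\delta(\mathbf x-\mathbf x_j))$, and this perturbation is $\mathcal O'_j\,G(x_j,y)$. It vanishes at time $T$, so $\mathcal O_1''$ does not contribute to $A_1''(X_2,X_3)$. Solving the field equation to second order turns (15) into

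$$
\frac{g^4}4\,\mathcal O_1'\mathcal O_2'\mathcal O_3'\int d^4y\ V'''(\bar\Phi(y))\,G(x_1,y)\,G(x_2,y)\,G(x_3,y).\tag{16}
$$

This is the bulk term found in [7]. It is a second derivative with respect to the initial condition, taken along $X_2$ and $X_3$.

### 3.4 Generalizations

The derivation uses only (5) and the absence of a $g^2$ term in (10). It therefore covers squeezed states, smooth potentials, several fields, time-dependent couplings, and Weyl-ordered observables that involve $\Pi$. No time ordering was assumed, so (3) and (13) also give out-of-time-order correlators.

## 4 Generating functional at equal times

### 4.1 Functional equation

In this section and the next, all points lie at time $T$, and $\mathcal O_j=\mathcal O$ for brevity. To count the Poisson links, let $\mathcal C^\theta$ be the sum (3) with $\omega_{jl}$ replaced by $\theta\,\omega_{jl}$. The SFA corresponds to $\theta=0$ and the complete result to $\theta=1$.

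Introduce sources $z_s(\mathbf x)$ that depend on an auxiliary variable $s\in[0,1]$, and set

$$
A_s(\xi)=\int d^3\mathbf x\ z_s(\mathbf x)\,\mathcal O(\Phi(T,\mathbf x;\xi)).
$$

Consider the equation

$$
\xi(s)=\xi_0+\int_0^1ds'\,\Big[S+\frac{i\theta}2\,{\rm sgn}(s'-s)\,\omega\Big]\,\partial A_{s'}(\xi(s')).\tag{17}
$$

It has a unique solution as a power series in the sources. Choose disjoint intervals $I_1<\dots<I_n$ in $[0,1]$. Take $z_s=\lambda_jz_j/|I_j|$ on $I_j$ for $j\ge2$, and $z_s=0$ elsewhere. For $s\in I_1$, expand $\mathcal O(\Phi(T,\mathbf x_1;\xi(s)))$ by iterating (17).

Each Taylor expansion about $\xi_0$ attaches some number $d$ of children to a node, and its factor $1/d!$ is cancelled by the $d!$ orderings of these children. The coefficient of $\lambda_2\cdots\lambda_n$ thus contains every labeled tree, rooted at node $1$, exactly once. The sign function orients each link from the smaller label to the larger one. This coefficient is therefore

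$$
g^{-2(n-1)}\int z_2(\mathbf x_2)\cdots z_n(\mathbf x_n)\ \mathcal C^\theta_{\{1\cdots n\}}.
$$

### 4.2 Equations of motion and boundary conditions

Define $\eta=\int_0^1ds\ \omega\,\partial A_s(\xi(s))$. Equation (17) implies

$$
\frac{d\xi}{ds}=-i\theta\,\omega\,\partial A_s(\xi),\qquad\xi(0),\,\xi(1)=\xi_0+S\omega^{-1}\eta\pm\frac{i\theta}2\eta.\tag{18}
$$

Because classical evolution is canonical, the image of $\xi(s)$ at time $T$ follows the Hamiltonian flow of $-i\theta\int z_s\mathcal O(\phi)$. Along this flow $\phi$ is constant and $d\Pi/ds=i\theta z_s\mathcal O'(\phi)$.

Write the classical solutions issued from $\xi(0)$ and $\xi(1)$ as $\phi_2\pm\frac{i\theta}2\chi$, and put $z=\int_0^1ds\,z_s$. We obtain

$$
\begin{aligned}
(\Box+m^2)\phi_2+\tfrac12\big[V'(\phi_2+\tfrac{i\theta}2\chi)+V'(\phi_2-\tfrac{i\theta}2\chi)\big]&=J,\\
(\Box+m^2)\chi+\tfrac1{i\theta}\big[V'(\phi_2+\tfrac{i\theta}2\chi)-V'(\phi_2-\tfrac{i\theta}2\chi)\big]&=0,
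\end{aligned}\tag{19}
$$

with the boundary conditions

$$
(\chi,\dot\chi)_{t=T}=\big(0,-z\,\mathcal O'(\phi_2)\big),\qquad(\phi_2,\dot\phi_2)_{t=0}=\xi_0+S\omega^{-1}(\chi,\dot\chi)_{t=0}.\tag{20}
$$

We divided by $\theta$, but all coefficients are polynomials in $\theta$, so these equations also hold at $\theta=0$.

The problem (19)–(20) has a unique power series solution that reduces to $(\bar\Phi,0)$ at $z=0$, as the iteration of section 5.2 shows. This solution depends on the sources only through $z$, and on $\theta$ only through $\theta^2$. Consequently

$$
\mathcal D(\mathbf x_1;z,\theta)\equiv\mathcal O(\phi_2(T,\mathbf x_1))=\sum_{n\ge1}\frac{g^{-2(n-1)}}{(n-1)!}\int z(\mathbf x_2)\cdots z(\mathbf x_n)\ \mathcal C^\theta_{\{1\cdots n\}},\tag{21}
$$

and the odd powers of $\theta$ cancel:

$$
\mathcal C^\theta_{\{1\cdots n\}}=\sum_{0\le2q\le n-1}\theta^{2q}\,\mathcal C^{[q]}_{\{1\cdots n\}}.\tag{22}
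$$

The term $\mathcal C^{[q]}$ is the part of (3) with $2q$ Poisson links.

For $\theta=1$ and $\phi_1\equiv-i\chi$, equations (19)–(20) are those derived from Feynman diagrams in [6,7]. This section is therefore a second proof of (3) at equal times, independent of (9). For a quartic potential, $\theta^2$ multiplies exactly the terms that come from the vertex $\phi_1^3\phi_2$. Hence $\mathcal C^{[q]}$ is the sum of the tree diagrams with $q$ of the vertices that the SFA discards.

## 5 Accuracy of the strong field approximation

### 5.1 Assumptions

Space may now be a lattice, a torus or $\mathbb R^3$. We assume $m>0$ and use units where $m=1$. For $F(\mathbf x)=\int e^{i\mathbf k\cdot\mathbf x}\,d\tilde F(\mathbf k)$, define

$$
\|F\|=\int|d\tilde F|,
$$

which on a torus is the sum of the moduli of the Fourier coefficients. This norm is finite for constants and for smooth, rapidly decreasing functions. It obeys $\sup|F|\le\|F\|$ and $\|F_1F_2\|\le\|F_1\|\,\|F_2\|$. For pairs we use

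$$
\|(\varphi,\Pi)\|=\|\varphi\|+\|E^{-1}\Pi\|.
$$

The state is of the form (6), with $\nu\equiv1+\sup f_{\mathbf k}$ finite. Since $S\omega^{-1}(\varphi,\Pi)=(\frac12+f)(-E^{-1}\Pi,E\varphi)$, the operator $S\omega^{-1}$ has norm at most $\nu$.

Let $R(t,t')$ be the evolution operator of linear perturbations of $\bar\Phi$. We assume that there are constants $b$, $K\ge1$ and $\mu>0$ such that, for $0\le t,t'\le T$,

$$
\|\bar\Phi(t)\|\le b,\qquad\|R(t,t')\|\le K\,e^{\mu|t-t'|}.\tag{23}
$$

By Gronwall's inequality, the first condition implies the second for some $K$ and $\mu$. For a homogeneous periodic background with a parametric resonance, one may take for $\mu$ the largest Floquet exponent (see the appendix).

With these norms, section 4 needs no lattice. Indeed, $\omega\,\partial A_s$ is the initial value of a linear perturbation with final data $(0,-z_s\mathcal O')$, and $S\,\partial A_s$ follows by applying $S\omega^{-1}$. Both have finite norm.

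For a polynomial $P$, let $|P|$ be the polynomial whose coefficients are the moduli of those of $P$. The constants of the bound are

$$
c_V=|V'''|(b+2),\qquad c_O=|\mathcal O'|(b+1),\qquad r=\min\Big(1,\frac\mu{4Kc_V}\Big),\qquad\kappa=\frac{4K^2c_O}r.\tag{24}
$$

They depend only on $V$, $\mathcal O$, $b$, $K$ and $\mu$.

### 5.2 Iterative solution

Put $\psi=\phi_2-\bar\Phi$ and $\delta_\pm=\psi\pm\frac{i\theta}2\chi$. The nonlinear terms of (19) are

$$
\begin{aligned}
N_\psi&=\tfrac12\sum_\pm\big[V'(\bar\Phi+\delta_\pm)-V'(\bar\Phi)-V''(\bar\Phi)\,\delta_\pm\big],\\
N_\chi&=\chi\int_{-1/2}^{1/2}d\alpha\,\big[V''(\bar\Phi+\psi+i\alpha\theta\chi)-V''(\bar\Phi)\big].
\end{aligned}\tag{25}
$$

When $\|\psi\|\le1$ and $\|\theta\chi\|\le1$, Taylor's formula gives

$$
\|N_\psi\|\le c_V\big(\|\psi\|^2+\|\theta\chi\|^2\big),\qquad\|N_\chi\|\le c_V\|\chi\|\big(\|\psi\|+\|\theta\chi\|\big).\tag{26}
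$$

In terms of $\Psi=(\psi,\dot\psi)$ and $\Xi=(\chi,\dot\chi)$, the problem (19)–(20) reads

$$
\begin{aligned}
\Xi(t)&=R(t,T)\big(0,-z\,\mathcal O'(\bar\Phi(T)+\psi(T))\big)+\int_t^Tdt'\,R(t,t')\big(0,N_\chi(t')\big),\\
\Psi(t)&=R(t,0)\,S\omega^{-1}\,\Xi(0)-\int_0^tdt'\,R(t,t')\big(0,N_\psi(t')\big).
\end{aligned}\tag{27}
$$

We iterate from $\Psi=\Xi=0$. Each step first computes a new $\Xi$ from the old fields. It then computes a new $\Psi$, using the new $\Xi(0)$ and the old $N_\psi$.

The iterates are polynomials in $z$ and $\theta^2$. The terms (25) are at least quadratic in the fields, and the boundary term carries a factor $z$. Each step therefore fixes one more order in $z$, so the $p$-th iterate is exact through order $z^p$.

Now let $z$ and $\theta$ be complex, in the domain

$$
\|z\|\le\rho\equiv\frac{e^{-2\mu T}}{\kappa\nu},\qquad|\theta|^2\le\frac1\varepsilon=\nu^2e^{\mu T}.\tag{28}
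$$

We claim that, with $\beta\equiv r/(2K)$, all iterates obey

$$
\|\Psi(t)\|\le r\,e^{-\mu(T-t)},\qquad\|\Xi(t)\|\le\frac\beta\nu\,e^{-\mu(T+t)}.\tag{29}
$$

Suppose that this holds at one step. Then $\|\theta\chi(t)\|\le\beta e^{-\mu T/2-\mu t}\le1$, so (26) applies. The first equation of (27) gives

$$
\begin{aligned}
\|\Xi_{\rm new}(t)\|&\le\frac{e^{-\mu(T+t)}}\nu\Big[\frac{Kc_O}\kappa+Kc_V\beta\int_t^Tdt'\,\big(re^{-\mu(T-t')}+\beta e^{-\mu t'}\big)\Big]\\
&\le\frac{e^{-\mu(T+t)}}\nu\Big[\frac\beta2+\beta\,\frac{2Kc_Vr}\mu\Big]\le\frac\beta\nu\,e^{-\mu(T+t)}.
\end{aligned}
$$

Here we used $\beta\le r$ and $4Kc_Vr\le\mu$. The second equation then gives

$$
\begin{aligned}
\|\Psi_{\rm new}(t)\|&\le e^{-\mu(T-t)}\Big[K\beta+Kc_V\int_0^tdt'\,\big(r^2e^{-\mu(T-t')}+\beta^2e^{-3\mu t'}\big)\Big]\\
&\le e^{-\mu(T-t)}\Big[\frac r2+r\,\frac{2Kc_Vr}\mu\Big]\le r\,e^{-\mu(T-t)}.
\end{aligned}
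$$

This proves (29) by induction.

### 5.3 Bounds on the correlation functions

By (29), every iterate satisfies $|\mathcal D-\mathcal O(\bar\Phi(T,\mathbf x_1))|\le c_Or$ throughout the domain (28).

Fix $n\ge2$ and take an iterate that is exact through order $z^{n-1}$. Substitute $z=\sum_{j\ge2}\lambda_jz_j$, and apply Cauchy's inequality on the circles $|\lambda_j|\,\|z_j\|=\rho/(n-1)$ and $|\theta^2|=1/\varepsilon$. By (21) and (22), the coefficient of $\lambda_2\cdots\lambda_n\,\theta^{2q}$ yields

$$
\Big|\int z_2(\mathbf x_2)\cdots z_n(\mathbf x_n)\ \mathcal C^{[q]}_{\{1\cdots n\}}\Big|\le c_Or\,\Big[(n-1)\,\kappa\,g^2\nu\,e^{2\mu T}\Big]^{n-1}\,\varepsilon^{\,q}\ \prod_{j=2}^n\|z_j\|,\tag{30}
$$

for all $\mathbf x_1$. This is the precise form of (4).

The same argument with a single $\lambda$ bounds the term of order $z^{n-1}$ in (21) by $c_Or(\|z\|/\rho)^{n-1}$. The series thus converges for $\|z\|<\rho$ and $|\theta|^2\le1/\varepsilon$, a range that contains $\theta=1$. Its sum is the limit of the iterates and obeys the same bound as they do. Schwarz's lemma in the variable $\theta^2$ then bounds the error of the SFA on the whole generating functional:

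$$
\big|\mathcal D(\mathbf x_1;z,1)-\mathcal D(\mathbf x_1;z,0)\big|\le2c_Or\,\varepsilon\qquad(\|z\|<\rho).\tag{31}
$$

The proof does not assume $\phi_1\ll\phi_2$, a condition that fails near $t=0$ when $\nu$ is of order one. These early times dominate the term $\beta^2e^{-3\mu t'}$ above, and they fix the size of $\varepsilon$.

### 5.4 Optimality of the exponents

Take $V=-\frac12(1+\mu^2)\phi^2-\frac16\phi^3$, $J=0$, $\xi_0=0$ and $\mathcal O=\phi$, with a constant occupation number. Put $\nu_0=\frac12+f$, so that $\nu_0\ge\nu/2$. The background vanishes, and the linear modes have squared frequencies $\mathbf k^2-\mu^2$. Thus (23) holds with $K$ independent of $T$.

For a constant source $z$, set $\tau=-\theta^2$ and $u(t)=\sinh(\mu t)/\mu$. Equations (27) become

$$
\begin{aligned}
\chi(t)&=z\,u(T-t)+\int_t^Tdt'\,u(t'-t)\,\psi\chi,\\
\psi(t)&=\nu_0\big[-\dot\chi(0)\cosh\mu t+\chi(0)\,u(t)\big]+\int_0^tdt'\,u(t-t')\Big(\frac{\psi^2}2+\frac{\tau\chi^2}8\Big),
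\end{aligned}\tag{32}
$$

with $-\dot\chi(0)=z\cosh\mu T+\int_0^Tdt'\cosh(\mu t')\,\psi\chi$.

All the kernels are non-negative. The coefficient $\psi_{p,q}(t)$ of $z^p\tau^q$ is therefore a sum of non-negative terms, and any one of them is a lower bound. Let $T\ge2$ and $T-1\le t\le T$, and let $c$ denote positive constants independent of $T$ and $\nu$. Then

$$
\psi_{1,0}(t)\ge c\,\nu\,e^{2\mu T},\qquad\psi_{2,1}(t)\ge\frac18\int_0^{1/2}dt'\,u(t-t')\,u(T-t')^2\ge c\,e^{3\mu T}.
$$

Since $u(t)\ge t$, we also have

$$
\psi_{p+p',q+q'}(t)\ge\frac12\int_{T-1}^tdt'\,(t-t')\,\psi_{p,q}(t')\,\psi_{p',q'}(t').
$$

Use this inequality repeatedly to combine $q$ factors $\psi_{2,1}$ with $n-1-2q$ factors $\psi_{1,0}$. For every $n\ge2$ and $2q\le n-1$, the result is

$$
\Big|\int d^3\mathbf x_2\cdots d^3\mathbf x_n\ \mathcal C^{[q]}_{\{1\cdots n\}}\Big|\ge c_{n,q}\ g^{2(n-1)}\,\nu^{\,n-1-2q}\,e^{(2n-2-q)\mu T},\tag{33}
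$$

with $c_{n,q}>0$ independent of $T$ and $\nu$. These are the powers that appear in (30).

The potential can be made stable by adding $\phi^{2N}$ with $2N>n$. This vertex does not enter tree diagrams with $n$ legs on a vanishing background.

## 6 Beyond one loop

At two loops, (12) contains two kinds of terms. The first are graphs with $n+1$ lines built from the $A_j$. The second are trees in which one node is replaced by $A_j^{(1)}$, given in (10). One may wonder whether $A_j^{(1)}$ can also be rewritten in terms of the map $\xi\mapsto\Phi(x_j;\xi)$, as happened for (16). The following example shows that it cannot.

Take a single lattice site with $J=0$, and Urabe's isochronous potential (see [17]),

$$
W(\phi)\equiv\tfrac12m^2\phi^2+V(\phi)=\tfrac12y^2,\qquad y\equiv\sqrt{1+2\phi}-1.\tag{34}
$$

Since $d\phi=(1+y)\,dy$, the period at any energy $\mathcal E<\frac12$ is

$$
\oint\frac{(1+y)\,dy}{\sqrt{2\mathcal E-y^2}}=2\pi.
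$$

At $T=2\pi$, the classical evolution is thus the identity on this whole region, exactly as for the harmonic potential $\frac12\phi^2$.

The quantum evolutions differ. The energy levels obey Dunham's quantization condition [18],

$$
\oint\Pi\,d\phi-\frac{g^4}{24}\,\frac{d^2}{d\mathcal E^2}\oint\frac{W'^2}\Pi\,d\phi+O(g^8)=2\pi g^2\big(N+\tfrac12\big).
$$

With $y=\sqrt{2\mathcal E}\sin\alpha$, the first integral is $2\pi\mathcal E$. The second is

$$
\int_0^{2\pi}d\alpha\ \frac{y^2}{1+y}=2\pi\big[(1-2\mathcal E)^{-1/2}-1\big].
$$

We recover the known fact that the levels are not equally spaced [17]:

$$
\mathcal E-g^4h(\mathcal E)+O(g^8)=g^2\big(N+\tfrac12\big),\qquad h(\mathcal E)=\tfrac18(1-2\mathcal E)^{-5/2}.\tag{35}
$$

On these levels, $U(2\pi,0)=-\exp[-2\pi ig^2h(\hat H)+O(g^6)]$. Conjugating $\hat\phi$ by this operator gives $A^{(1)}=2\pi\{\phi,h(H)\}$. In a coherent state centered at $(\phi_0,\Pi_0)$, with energy $\mathcal E_0<\frac12$, equation (12) becomes

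$$
\langle\phi(T)\rangle=\phi_0+\frac{5\pi}4\,g^4\,\frac{\Pi_0}{(1-2\mathcal E_0)^{7/2}}+O(g^6).\tag{36}
$$

The harmonic oscillator gives exactly $\phi_0$. The two theories have the same initial state and the same classical map near $\xi_0$, yet their two-loop terms differ when $\Pi_0\ne0$. No general formula based only on this map can hold at two loops, even for $n=1$.

## 7 Summary and conclusions

The tree-level correlation of any number of observables is given, without further approximation, by the sum (3) over the $n^{n-2}$ labeled trees. Its links contain the covariance of the initial state and the Poisson bracket. Keeping only the covariance reproduces [7], while the Poisson brackets account for all the vertices that the strong field approximation omits. The one-loop term (13) is built from the same objects, and the example (36) shows that this is the last order with that property.

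At equal times, the tree expansion converges. Each pair of Poisson links lowers the bound on a correlation function by the factor $\varepsilon=\nu^{-2}e^{-\mu T}$, which combines the effects of a large occupation number and of instabilities. The powers in this bound cannot be improved.

These results have two limitations. The loop formulas hold order by order in the regularized theory, and we have not studied the removal of the cutoff beyond tree level. Also, (30) is an absolute bound. It implies a relative error of order $\varepsilon$ when the SFA term reaches its own maximal size, as it does in section 5.4. When a symmetry or a cancellation makes that term smaller, the complete formula (3) should be used.

## Appendix: Periodic backgrounds

Let $\bar\Phi$ be homogeneous with period $P$, as in the study of parametric resonance [19]. Then $R$ acts on each Fourier mode as a real $2\times2$ matrix of unit determinant.

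In the variables $(\varphi,\Pi/E_{\mathbf k})$, the mode equation is a rotation perturbed by the bounded term $V''(\bar\Phi)/E_{\mathbf k}$. By Gronwall's inequality, these matrices are bounded uniformly in $\mathbf k$ for $|t-t'|\le P$.

Let $M$ be the matrix for one period, with eigenvalues $\Lambda^{\pm1}$. Let $\mu>0$ be the supremum over $\mathbf k$ of the Floquet exponents, so that $|\Lambda^{\pm1}|\le e^{\mu P}$. The Cayley–Hamilton theorem gives

$$
M^N=a_NM-a_{N-1},\qquad a_N=\sum_{j=0}^{N-1}\Lambda^{N-1-2j},\qquad|a_N|\le\frac{\sinh N\mu P}{\sinh\mu P}.
$$

The same argument applies to $M^{-1}$. Splitting any time interval into whole periods and a remainder proves the second bound of (23), with $K$ independent of $T$, the cutoff and the volume.

## References

[1] J. Schwinger, J. Math. Phys. **2** (1961) 407.

[2] L. V. Keldysh, Zh. Eksp. Teor. Fiz. **47** (1964) 1515.

[3] F. Gelis and R. Venugopalan, Nucl. Phys. **A776** (2006) 135, arXiv:hep-ph/0601209.

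[4] F. Gelis, T. Lappi and R. Venugopalan, Phys. Rev. **D78** (2008) 054019, arXiv:0804.2630.

[5] F. Gelis, T. Lappi and R. Venugopalan, Phys. Rev. **D78** (2008) 054020, arXiv:0807.1306.

[6] S. Weinberg, "A tree theorem for inflation," Phys. Rev. **D78** (2008) 063534, arXiv:0805.3781.

[7] F. Gelis, "Tree-level correlations in the strong field regime," arXiv:1703.01227.

[8] G. Ballesteros, J. Gambín Egea and A. Pérez Rodríguez, "Classical and quantum evolution of inflationary fluctuations," arXiv:2604.18416.

[9] J. E. Moyal, Proc. Cambridge Phil. Soc. **45** (1949) 99.

[10] T. A. Osborn and F. H. Molzahn, "Moyal quantum mechanics: the semiclassical Heisenberg dynamics," Ann. Phys. **241** (1995) 79.

[11] A. Polkovnikov, "Phase space representation of quantum dynamics," Ann. Phys. **325** (2010) 1790, arXiv:0905.3384.

[12] A. A. Radovskaya and A. G. Semenov, "Semiclassical approximation meets Keldysh–Schwinger diagrammatic technique: scalar $\varphi^4$," arXiv:2003.06395.

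[13] M. Dütsch and K. Fredenhagen, "Algebraic quantum field theory, perturbation theory, and the loop expansion," Commun. Math. Phys. **219** (2001) 5, arXiv:hep-th/0001129, Proposition 1.

[14] S. Caron-Huot, "Loops and trees," JHEP **05** (2011) 080, arXiv:1007.3224.

[15] J. Berges, "Nonequilibrium quantum fields: from cold atoms to cosmology," arXiv:1503.02907.

[16] A. Bouzouina and D. Robert, "Uniform semiclassical estimates for the propagation of quantum observables," Duke Math. J. **111** (2002) 223.

[17] J. Dorignac, "On the quantum spectrum of isochronous potentials," J. Phys. **A38** (2005) 6183, arXiv:quant-ph/0504074.

[18] J. L. Dunham, Phys. Rev. **41** (1932) 713.

[19] P. B. Greene, L. Kofman, A. D. Linde and A. A. Starobinsky, Phys. Rev. **D56** (1997) 6175, arXiv:hep-ph/9705347.
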